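\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\qedsymbol}{$\clubsuit$}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\lt}{\triangleleft}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\title{\bf The linear connections of $GL_q(n)$\\ and their metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All linear (bimodule) connections on $GL_q(n)$ are determined for the standard
calculi of dimension $n^2$ and $q$ not a root of unity, with no covariance
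assumption. It is shown that a bimodule homomorphism between tensor powers of
any finite-dimensional bicovariant calculus is then bicovariant up to powers of
the $q$-determinant. The connections with a given generalized permutation are
counted for all the standard calculi. In dimension $n^2$ the exact condition for
uniqueness is found for every $q^2\neq1$, roots of unity included. Finally, for
$q$ not a root of unity, all the metrics compatible with a linear connection
are listed.
\end{abstract}

\section{Introduction}

The bicovariant differential calculi of Woronowicz \cite{wor} make quantum groups
a natural testing ground for non-commutative Riemannian geometry. A linear
connection in this setting obeys two Leibniz rules, the second of which involves
a generalized permutation $\sigma$ in place of the flip \cite{dm,mou}. Georgelin,
Madore, Masson and Mourad \cite{gmmm} studied such connections for one calculus
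on $GL_q(n)$. They proved that each $\sigma$ carries exactly one connection, and
obtained a two-parameter family of $\sigma$ from an $R$-matrix ansatz. They did
not decide whether there are other $\sigma$, so their theorem does not list the
connections. Its proof uses the fact that the $q$-determinant fails to commute
with the 1-forms. This is false for the calculi which descend to $SL_q(n)$, but
they expected uniqueness to persist for other calculi with the usual commutative
limit. They defined compatibility with a metric and left the resulting equation
unsolved.

Later work on quantum groups has mostly used one-sided connections. Heckenberger
and Schm\"udgen \cite{hs} proved existence and uniqueness of a bicovariant
Levi-Civita connection on $SL_q(n)$ for their own notion of compatibility. Other
notions, built on the braiding of the calculus, are treated in \cite{bhm,aw}.
Majid \cite{maj} found a torsion-free and cotorsion-free connection for the
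four-dimensional calculus on $SL_q(2)$. Beggs and Majid \cite{bm1} observed that
it is not a bimodule connection and noted the lack of a full Levi-Civita
connection in that example. On any inner calculus, bimodule connections
correspond to pairs of bimodule homomorphisms \cite{mt}. As far as we know, these
homomorphisms have not been determined on $GL_q(n)$ without a covariance
assumption.

Our aim is to determine them and to draw the geometric consequences. Sections 2
and 3 fix the notation. In Section 4 we prove that, when $q$ is not a root of
unity, covariance is automatic up to powers of the $q$-determinant
(Theorem \ref{rigid}). It follows that the family of \cite{gmmm} is complete once
its two parameters are allowed to contain such powers (Theorem \ref{allsigma}).
In Section 5 we count the connections with a given $\sigma$ for every standard
calculus (Theorem \ref{count}). This proves the expectation of \cite{gmmm} in
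dimension $n^2$ and shows that uniqueness can fail in higher dimension. In
dimension $n^2$ we also settle uniqueness at all roots of unity with $q^2\ne1$
(Theorem \ref{roots}). In Section 6 we find all compatible pairs of a connection
and a metric, the metric being assumed neither invariant nor central
(Theorem \ref{metrics}). Section 7 contains our conclusions.

\section{Quantum groups and their standard calculi}

Throughout, $n\ge2$, $q\neq0$, $q^2\neq1$, $\lambda=q-q^{-1}$ and
$\nu=q+q^{-1}$. We call $q$ \emph{generic} if it is not a root of unity. The Hopf
algebra $(\A,\Delta,\epsilon,\kappa)$ of $GL_q(n)$ is generated by the $T^i_j$
and the inverse of the central $q$-determinant $c$, with
\[
RT_1T_2=T_1T_2R,\qquad
R=q\sum_iE_{ii}\ot E_{ii}+\sum_{i\ne j}E_{ij}\ot E_{ji}
+\lambda\sum_{i<j}E_{ii}\ot E_{jj}.
\]
It is a Noetherian domain. We put $\Z=\C[c,c^{-1}]$. The generator $T^i_j$ has
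left weight $\varepsilon_i$, right weight $\varepsilon_j$ and degree 1. Let $V$
be the comodule $e_j\mapsto e_l\ot T^l_j$ and $\det$ the one defined by $c$. For
generic $q$ we use the following standard facts \cite{ks}. Comodules decompose as
for $GL(n)$, the Peter--Weyl decomposition holds, $U_q(gl_n)$ separates the
elements of $\A$, and the $R_{i,i+1}$ generate the algebra of comodule
endomorphisms of $V^{\ot k}$ (the Hecke algebra).

A bicovariant bimodule $E$ is a free left module over its space $E_0$ of
left-invariant elements, which we always take finite-dimensional. It is
determined by the crossed module $E_0$, with the right coaction and the action
$\omega\lt a=\kappa(a_{(1)})\omega a_{(2)}$ \cite{wor,ks}. Tensor products of
bimodules are over $\A$. For a bicovariant calculus $\Omega^1$ with braiding
$\Lambda$, the product $\pi:\Omega^1\ot\Omega^1\to\Omega^2$ is the quotient by
$\ker(1-\Lambda)$.

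Each comodule $X$ has two crossed module structures $X_\pm$. They are compatible
with comodule maps, tensor products and duals, and on $V$ they are given by
$e_j\lt T^s_m=e_l(R^{\pm1})^{sl}_{jm}$. Let $L^\pm_X$ be the matrix of the
operators $\lt\,T^s_m$ on $X_\pm$. Then $L^+_X$ is upper and $L^-_X$ lower
triangular, with diagonal entries $K_m^{\pm1}$, where $K_m=q^{\mu_m}$ on vectors
of weight $\mu$. The entries of $L^\pm_X$ generate the action of $U_q(gl_n)$
\cite{frt,ks}. For $z\in\C^\times$ let $\C_z$ be the trivial comodule on which
$T$ acts as $z$ times the unit matrix, and put
\[
M(X,W,z)=X_+\ot W_-\ot\C_z .
\]
The braiding gives
\begin{gather}\label{tens}
M(X,W,z)\ot M(X',W',z')\cong M(X\ot X',W\ot W',zz'),\\
\label{dets}
M({\det}^{-k},{\det}^{k},1)\cong\C_{q^{-2k}} .
\end{gather}

The \emph{standard calculus} $\Omega^1(U,z)$ attached to a simple comodule $U$ of
dimension at least 2 has left-invariant part $M(U^*,U,z)$. Its derivative is
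$da=\theta a-a\theta$, where $\theta$ spans the invariants of $U^*\ot U$
\cite{jur,bs,ks}. The $n^2$-dimensional calculi of the classification \cite{ss}
arise from $U=V$ and $U=V^*$. The diagram automorphism of $\A$ exchanges these two
families, so we only discuss the first. For $\Omega^1(V,z)$ there is a
left-invariant basis $\omega=(\omega^i_j)$ with
\begin{equation}\label{calc}
\omega_1T_2=z\,T_2R^{-1}\omega_2R^{-1},\qquad
\omega c=\zeta c\,\omega,\qquad \theta=\gamma\Tr(D\omega).
\end{equation}
Here $\zeta=z^nq^{-2}$, $\gamma=-q^{2n+1}/\lambda$ and $D={\rm diag}(q^{-2i})$.
We recall that
\begin{equation}\label{trace}
\Tr_1(D_1R^{-1}X_2R)=\Tr(DX)\,1,\qquad \Tr_1(D_1R^{-1})=q^{-2n-1}\,1 .
\end{equation}
The entries of $\xi=T\omega$ form a basis of $\Omega^1$ both as a left and as a
right module. For $z=1$ one has $\xi=dT$, and this is the calculus of
\cite{gmmm}.

If $h,h'$ are polynomials in $R$, then
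$\xi_1\ot\xi_2\mapsto h\,\xi_1\ot\xi_2\,h'$ defines a bicovariant bimodule
endomorphism of $\Omega^1\ot\Omega^1$ \cite[Prop.~4.2]{gmmm}; the value of $z$
plays no role. The pair $(h,h')=(R,R^{-1})$ gives $\Lambda$. For $q^4\ne1$ let
$P_1=(R+q^{-1})/\nu$ and $P_2=(q-R)/\nu$ be the projectors onto the symmetric and
antisymmetric parts $V_2$, $V_{11}$ of $V\ot V$. We write $\Pi_1,\Pi_2$ for the
projectors given by $(P_1,P_1)$, $(P_2,P_2)$, and $\Pi_3,\Pi_4$ for the two mixed
ones. Then $\ker\pi$ is the image of $\Pi_1+\Pi_2$.

\section{Linear connections and metrics}

We follow \cite{mou,gmmm}.

\begin{defn}
A generalized permutation is a bimodule automorphism $\sigma$ of
$\Omega^1\ot\Omega^1$ with $\pi\sigma=-\pi$. A linear connection associated to it
is a linear map $\nabla:\Omega^1\to\Omega^1\ot\Omega^1$ such that
\[
\nabla(a\eta)=da\ot\eta+a\nabla\eta,\qquad
\nabla(\eta a)=(\nabla\eta)a+\sigma(\eta\ot da).
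\]
\end{defn}

\begin{prop}[\cite{gmmm,mt}]\label{inner}
If $d=[\theta,\cdot\,]$, the linear connections associated to $\sigma$ are the
maps $\nabla^\sigma+\alpha$, where
$\nabla^\sigma\eta=\theta\ot\eta-\sigma(\eta\ot\theta)$ and
$\alpha:\Omega^1\to\Omega^1\ot\Omega^1$ is any bimodule homomorphism.
\end{prop}

Indeed $\nabla^\sigma$ obeys both rules, and the difference of two solutions is a
bimodule homomorphism. For the calculi considered here $\nabla^\sigma$ is
torsion-free.

\begin{defn}
A metric is an element $g$ of $\ker\pi$. It is compatible with $\nabla$ if
$(\nabla\ot1)g+\sigma_{12}(1\ot\nabla)g=0$. It is non-degenerate if, when
$g=\sum\eta_a\ot\omega^a$ with $\omega^a$ a left basis, the $\eta_a$ form a right
basis.
\end{defn}

The last condition does not depend on the basis. For a left-invariant $g$ it says
that the matrix of coefficients in a left-invariant basis is invertible. For
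$\nabla^\sigma$, compatibility reads
\begin{equation}\label{compat}
\theta\ot g=\sigma_{12}\sigma_{23}(g\ot\theta).
\end{equation}

\section{Determination of all generalized permutations}

In this section $q$ is generic. Everything rests on the following property of the
adjoint action $u\lt a=\kappa(a_{(1)})ua_{(2)}$ of $\A$ on itself.

\begin{prop}\label{adfin}
Every finite-dimensional subspace of $\A$ stable under the adjoint action lies in
$\Z$. For $SL_q(n)$ the same holds with $\C$ in place of $\Z$.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the sum of these subspaces. In any Hopf algebra
$\Delta\mathcal F\subset\mathcal F\ot\A$; this is \cite[Thm.~1(a)]{klny} with
left and right exchanged. The adjoint action preserves left weights, so it is
enough to consider $0\ne u\in\mathcal F$ of left weight $\alpha$. The right
coideal $N$ generated by $u$ lies in $\mathcal F$ and has left weight $\alpha$.
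Since $u=(\epsilon\ot1)\Delta u$, the counit does not vanish on $N$.

Let $p$ be the Hopf quotient of $\A$ which kills all off-diagonal generators
except $b=T^i_{i+1}$, and write $t_j=T^j_j$. The quotient has the basis
$t^\mu b^k$, with $\mu\in\mathbb Z^n$ and $k\geq0$. One has $t_ib=qbt_i$,
$bt_{i+1}=qt_{i+1}b$ and $\Delta b=t_i\ot b+b\ot t_{i+1}$, and the other $t_j$
commute with $b$. The elements of left weight $\alpha$ are spanned by the
$v_k=t^{\alpha-k\varepsilon_i}b^k$, and
\[
v_k\lt b=t_i^{-1}\big(v_kb-b\,t_{i+1}^{-1}v_kt_{i+1}\big)
=\big(1-q^{2k-\alpha_i+\alpha_{i+1}}\big)v_{k+1}.
\]
An element of $p(N)$ with leading term $v_k$ has only finitely many independent
iterates under $\lt\,b$. Hence $2k\le\alpha_i-\alpha_{i+1}$. The same computation
for the quotient which keeps $b=T^{i+1}_i$ gives $2k\le\alpha_{i+1}-\alpha_i$.

All these quotients are non-zero on $N$, because $\epsilon$ factors through them.
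Therefore $\alpha=(m,\dots,m)$, and $p(N)=\C t^\alpha$ for each of them. Thus
$v=c^{-m}u$ satisfies $(p\ot1)\Delta v=1\ot v$. Each Chevalley generator of
$U_q(gl_n)$, viewed as a functional on $\A$, factors through one of the $p$. So
$(x\ot1)\Delta v=\epsilon(x)v$ for all $x\in U_q(gl_n)$, and $v$ is constant.
For $SL_q(n)$ one adds the relation $t_1\cdots t_n=1$ and reads weights modulo
$(1,\dots,1)$.
\end{proof}

\begin{thm}\label{rigid}
Let $E,E'$ be tensor powers of finite-dimensional bicovariant calculi on
$GL_q(n)$. Every bimodule homomorphism $\phi:E\to E'$ is, in a unique way, a
finite sum $\sum_kc^k\phi_k$ with $\phi_k$ bicovariant bimodule homomorphisms.
\end{thm}

\begin{proof}
Choose left-invariant bases, in which $\A$ acts on $E_0$ and $E'_0$ by matrix
representations $f$ and $f'$. Regard $\phi$ as a matrix over $\A$. The identity
$\phi(\omega\lt a)=\kappa(a_{(1)})\phi(\omega)a_{(2)}$ reads
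$f(a)\phi=(\phi\lt a_{(1)})f'(a_{(2)})$, that is
\[
\phi\lt a=f(a_{(1)})\,\phi\,f'(\kappa(a_{(2)})).
\]
The entries of $\phi$ thus span an adjoint-stable subspace, and they lie in $\Z$
by Proposition \ref{adfin}. Write $\phi=\sum c^k\phi_k$ with numerical matrices
$\phi_k$. As $c$ is central, $f(a)\phi_k=\phi_kf'(a)$. So each $\phi_k$ is a
left-covariant bimodule homomorphism.

The transposition $T^i_j\mapsto T^j_i$ is an algebra automorphism which reverses
the coproduct, so the same argument applies on the right. It gives
$\phi_k=\sum_jc^j\psi_j$ with $\psi_j$ right-covariant. The two coactions define
the same degree on $E$ and on $E'$, since they do so on the forms $a\,db$. Now
$\phi_k$ and $\psi_j$ preserve this degree, while $c^j$ raises it by $nj$. Hence
$\phi_k=\psi_0$ is bicovariant.
\end{proof}

The bicovariant maps are found from the next result. It expresses the known
factorization of the quantum double \cite{jl,bs}; we include a proof.

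\begin{prop}\label{simple}
For simple comodules $X,W$ the crossed module $M(X,W,z)$ is simple. Two of them
are isomorphic iff $X'\cong X\ot\det^{-k}$, $W'\cong W\ot\det^k$ and
$z'=q^{2k}z$ for some integer $k$.
\end{prop}

\begin{proof}
The matrix $T$ acts on $M(X,W,z)$ by $zL^+_XL^-_W$. A morphism $\phi$ is a
comodule map, so it also intertwines the matrices $L^\pm_XL^\pm_W$. It therefore
intertwines $z(L^+_W)^{-1}L^-_W$. This matrix factors as an upper unipotent
matrix, the diagonal matrix $zK^{-2}$ and a lower unipotent matrix. The entries of
the factors are obtained from those of the product by sums, products and
inverses, so $\phi$ intertwines each factor.

If $\phi\neq0$, the diagonal factor shows that $\phi$ shifts the weights of $W$
by $(k,\dots,k)$, where $z'=q^{2k}z$. By (\ref{tens}) and (\ref{dets}) we may
assume $k=0$. Then $\phi$ intertwines the $K_m$ on $W$, hence $L^\pm_W$, hence
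$L^\pm_X$. So $X'\cong X$ and $W'\cong W$. In the same way a submodule is stable
under $L^\pm_X$ and $L^\pm_W$, whose entries generate $\End X\ot\End W$.
\end{proof}

\begin{thm}\label{allsigma}
For $\Omega^1(V,z)$ the algebra of all bimodule endomorphisms of
$\Omega^1\ot\Omega^1$ is $\bigoplus_{i=1}^4\Z\,\Pi_i$. The generalized
permutations are exactly the maps
\[
\sigma_{\lambda_1,\lambda_2}=\lambda_1\Pi_1+\lambda_2\Pi_2-\Pi_3-\Pi_4,\qquad
\lambda_i=a_ic^{k_i},\quad a_i\in\C^\times,\ k_i\in\mathbb Z .
\]
\end{thm}

\begin{proof}
By (\ref{tens}) the left-invariant part of $\Omega^1\ot\Omega^1$ is the sum of the
four $M(X^*,W,z^2)$ with $X,W\in\{V_2,V_{11}\}$. They are simple and pairwise
non-isomorphic by Proposition \ref{simple}. So the $\Pi_i$ span the bicovariant
endomorphisms, and Theorem \ref{rigid} gives the first claim. The condition
$\pi\sigma=-\pi$ fixes the coefficients of $\Pi_3$ and $\Pi_4$. Invertibility
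means that the other two are units of $\Z$.
\end{proof}

The family of \cite{gmmm} is the case $k_1=k_2=0$, which consists of the
bicovariant $\sigma$.

\section{Linear connections with a given $\sigma$}

\begin{thm}\label{count}
Let $q$ be generic and let $U$ have degree $m$. On $\Omega^1(U,z)$ each
generalized permutation has exactly one linear connection, unless $k=m/n$ is an
integer and $z=q^{2k}$. In that case its connections form an affine space over a
free $\Z$-module of rank $N^2$, where $N$ is the multiplicity of $U\ot\det^k$ in
$U\ot U$.

In particular, the linear connections on $\Omega^1(V,z)$ are exactly the
$\nabla^\sigma$ with $\sigma$ as in Theorem \ref{allsigma}.
\end{thm}

\begin{proof}
By Proposition \ref{inner} and Theorem \ref{rigid} the rank is the multiplicity of
$M(U^*,U,z)$ in $M(U^*\ot U^*,U\ot U,z^2)$. By Proposition \ref{simple} the
summands which count are the $M(U^*\ot\det^{-k},U\ot\det^k,z^2)$ with
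$z^2=q^{2k}z$. Comparing degrees gives $m=nk$, and there are $N^2$ such summands.
For $U=V$ the number $1/n$ is not an integer.
\end{proof}

Thus uniqueness fails, for example, for the adjoint comodule and $z=1$. We now
remove the assumption on $q$ in dimension $n^2$.

\begin{thm}\label{roots}
Let $q^2\ne1$ be arbitrary. On $\Omega^1(V,z)$ each generalized permutation has
exactly one linear connection, except when $q$ is a root of unity, $z$ is a power
of $q$ with $z^n=q^2$, and the order $\ell$ of $q^2$ satisfies one of the
following:
\begin{enumerate}
\item $n=2$, with $\ell$ arbitrary;
\item $\ell=2$, with $n$ odd or $n=6$;
\item $(n,\ell)=(3,4)$, $(3,5)$, $(4,3)$ or $(5,3)$.
\end{enumerate}
In these cases each generalized permutation has infinitely many connections.
\end{thm}

The proof uses two lemmas. We identify $\chi\in(\C^\times)^n$ with the character
$T\mapsto{\rm diag}(\chi_j)$ of $\A$. Let $w_\chi$ be the automorphism
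$T^i_j\mapsto T^i_j\chi_j$. Let $I$ be the group of those $\chi$ with
$\prod\chi_j=1$ whose entries are powers of $q$ equal to $\pm1$.

\begin{lem}\label{normal}
There is a $u\ne0$ in $\A$ with $ua=w_\chi(a)u$ for all $a$ iff $\chi\in I$.
\end{lem}

\begin{proof}
We may take $u$ homogeneous for both weights. The choice $a=c$ gives
$\prod\chi_j=1$. Let $x$ be the quantum minor with rows $\le k$ and columns
$>n-k$, and $y$ the complementary minor. They obey the same commutation rule
(see \cite{pw}):
\[
xT^i_j=q^eT^i_jx,\qquad yT^i_j=q^eT^i_jy .
\]
Here $e=1$ if $i>k$ and $j>n-k$, $e=-1$ if $i\le k$ and $j\le n-k$, and $e=0$
otherwise. So $ux=q^rxu$ and $uy=q^ryu$ with the same integer $r$. This gives
$\chi_{n-k+1}\cdots\chi_n=q^r=\chi_1\cdots\chi_{n-k}$, whence $q^r=\pm1$. As this
holds for every $k$, we get $\chi\in I$.

Conversely, $I$ is trivial unless $q$ has even order $2\ell$. In that case the
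defining relations show that $(T^i_j)^\ell$ commutes with $T^k_m$ up to the sign
$(-1)^{\delta_{ik}+\delta_{jm}}$. Products of the elements
$(T^1_j)^\ell(T^1_m)^\ell$ then realize all of $I$.
\end{proof}

\begin{lem}\label{blocks}
Let $q$ be a root of unity. Let $E,E'$ be bicovariant bimodules such that the
composition factors of the $\A$-modules $E_0,E_0'$ are characters
$\chi\in(\C^\times)^n$. There is a non-zero bimodule homomorphism $E\to E'$ iff
$\chi/\chi'\in I$ for some factors $\chi$ of $E_0$ and $\chi'$ of $E'_0$.
\end{lem}

\begin{proof}
The bimodule $E$ is filtered with quotients $\A_\chi=\A v$, where
$va=w_\chi(a)v$, and so is $E'$. A non-zero homomorphism induces a non-zero one
$\A_\chi\to\A_{\chi'}$, say $v\mapsto uv'$. Then $w_\chi(a)u=uw_{\chi'}(a)$, and
$\chi/\chi'\in I$ by Lemma \ref{normal}.

For the converse, recall that $\A$ is a finite module over its centre. Inverting
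the non-zero central elements gives a division algebra $\mathcal D$,
finite-dimensional over its centre $F$. Then $\mathcal D\ot_\A E$ is a
$\mathcal D$-bimodule of finite length with simple factors $\mathcal D_\chi$. The
commutative algebra $F\ot_\C F$ acts on it by bimodule endomorphisms, and on
$\mathcal D_\chi$ it acts through $x\ot y\mapsto xw_\chi(y)$. So
$\mathcal D\ot_\A E$ is a direct sum of pieces indexed by the restrictions
$w_\chi|_F$. By the Skolem--Noether theorem, all simple factors of one piece are
isomorphic. Each simple factor therefore occurs both as a quotient and as a
sub-bimodule.

If $\chi/\chi'\in I$, then $\mathcal D_\chi\cong\mathcal D_{\chi'}$ by Lemma
\ref{normal}. We obtain a non-zero homomorphism
$\mathcal D\ot_\A E\to\mathcal D\ot_\A E'$. After multiplication by a central
element which clears the denominators, it maps $E$ into $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roots}]
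By Theorem \ref{count} we may assume that $q$ is a root of unity. The algebra $\A$
acts triangularly on $V_\pm$, so the composition factors of $M(V^*,V,z)$ are the
characters $zq^{-\varepsilon_i-\varepsilon_j}$. By Proposition \ref{inner} and
Lemma \ref{blocks}, uniqueness fails iff $zq^{-\mu}\in I$ for some
$\mu\in\mathbb Z^n$ whose entries have sum 2 and whose negative entries have sum
at least $-2$. This means that $z$ is a power of $q$, that $z^n=q^2$, and that
\begin{equation}\label{cong}
z^2=q^{2\mu_j}\quad\hbox{for all }j .
\end{equation}
In particular the $\mu_j$ are congruent modulo $\ell$.

If some $\mu_j$ vanishes, then $\ell$ divides the sum, so $\ell=2$. Then $z^2=1$
and $z^n=-1$, so $n$ is odd. Conversely, if $\ell=2$ and $n$ is odd, then $z=-1$
and $\mu=(2,0,\dots,0)$ solves (\ref{cong}). If $n=2$, then $\mu=(1,1)$ solves it.
For $n\ge3$ the vectors with no zero entry and with all entries congruent modulo
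some $\ell\geq 2$ are, up to order,
\[
\begin{array}{ll}
(2,2,-2) & \ell=2,4,\\
(4,-1,-1) & \ell=5,\\
(2,2,-1,-1),\ (1,1,1,1,-2) & \ell=3,\\
(1,1,1,-1),\ (3,1,-1,-1),\ (1,1,1,1,-1,-1)\quad & \ell=2.
\end{array}
\]
When $\ell=2$ we have $z^4=1$. So $z^n=-1$ excludes $n=4$, and for $n=6$ it gives
$z^2=-1$, which is (\ref{cong}). In the four cases of item 3, $n$ is prime to
$\ell$. Writing $z=q^r$ we have $nr\equiv2\equiv n\mu_j$ modulo $\ell$, and
(\ref{cong}) holds.
\end{proof}

\noindent{\bf Remarks:}

1- For the calculus of \cite{gmmm}, where $z=1$, there is no exception. The
determinant argument given there also shows this, although that paper warns of a
failure at roots of unity.

2- Theorem \ref{allsigma} fails at every root of unity with $q^4\neq1$. The images
of $\Pi_1$ and $\Pi_2$ share the character
$z^2q^{-2\varepsilon_1-2\varepsilon_2}$. Lemma \ref{blocks} gives a non-zero
homomorphism $\phi$ from the first to the second, and
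$\sigma_{\lambda_1,\lambda_2}+\phi\,\Pi_1$ is a generalized permutation outside
the list.

\section{Compatible metrics}

In this section $q$ is generic and $\Omega^1=\Omega^1(V,z)$. We put
\[
\Theta_i=\Pi_i(\theta\ot\theta),\qquad
g_\pm=(2\mp\nu^2)\Theta_1+(2\pm\nu^2)\Theta_2,\qquad
\tilde\xi=\omega\,\kappa(T),
\]
and $\sigma_R=\sigma_{q^{-2},q^2}$. This is the map given by the pair
$(R^{-1},R^{-1})$. Note that $\theta\ot\theta=\Theta_1+\Theta_2$.

\begin{thm}\label{metrics}
The space of metrics compatible with $\nabla^\sigma$ is spanned by the following
tensors, where $k\in\mathbb Z$. It is zero if $\sigma$ does not occur in the list.
\begin{enumerate}
\item For $\sigma=\sigma_R$: the entries of
$c^k(\Pi_1+\Pi_2)(\xi_1\ot\xi_2)$, with $\zeta^k=z^{-2}$.
\item For $\sigma=\sigma_R^{-1}$: the entries of
$c^k(\Pi_1+\Pi_2)(\tilde\xi_1\ot\tilde\xi_2)$, with $\zeta^k=z^2$.
\item For $\sigma=\sigma_{\pm1,\mp1}$: $c^kg_\pm$, with $\zeta^k=1$.
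\item For $n=2$ and $\sigma=\sigma_{-1,\tau^2}$, where $\tau+\tau^{-1}=-\nu^2$:
$c^k\Theta_2$, with $\zeta^k=\tau$.
\item For $\sigma=\sigma_{a,a}$, where $a\in\C^\times$: the degenerate tensors
$c^k\theta\ot\theta$, with $\zeta^k=a^2$.
\end{enumerate}
\end{thm}

We first introduce coordinates. The entries of
$\Xi_{1\dots k}=T_k^{-1}\cdots T_1^{-1}\xi_1\ot\dots\ot\xi_k$ form a basis of the
left-invariant tensors of order $k$. For $X\in\End(V^{\ot k})$ put
\[
\la X\ra=\Tr(XD^{\ot k}\,\Xi_{1\dots k}).
\]
Extending this by left linearity, we identify $(\Omega^1)^{\ot k}$ with
$\A\ot\End(V^{\ot k})$. We give $\End(V^{\ot k})$ the right coaction of the
left-invariant tensors. Since $R$ commutes with $T_1T_2$ and $D\ot D$, the map
defined by $(h,h')$ in two adjacent places acts as
$\la X\ra\mapsto\la h'Xh\ra$.

\begin{lem}\label{flat}
One has $\theta\ot\xi=z\,\sigma_R(\xi\ot\theta)$. For $G\in\End(V^{\ot k})$,
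\begin{equation}\label{shift}
(\sigma_R)_{12}\cdots(\sigma_R)_{k,k+1}\big(\la G\ra\ot\theta\big)
=\gamma z^{-k}\la1\ot G\ra .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{calc}), $\Xi_{12}=zR^{-1}\omega_2R^{-1}\ot\omega_2$. By (\ref{trace}),
$\xi_2\ot\theta=\gamma z^{-1}T_2\Tr_1(D_1R\,\Xi_{12}R)$. Its image under
$\sigma_R$ is $\gamma z^{-1}T_2\Tr_1(D_1\Xi_{12})=z^{-1}\theta\ot\xi_2$. Iterating
this and inserting $\theta=\gamma\Tr_1(D_1T_1^{-1}\xi_1)$ gives (\ref{shift}).
\end{proof}

In particular $G\mapsto1\ot G$ is a comodule map. Moreover
$\theta\ot\theta=\gamma^2z^{-1}\la R^2\ra$, so $\Theta_i$ is a non-zero multiple
of $\la P_i\ra$. Also $\theta\ot\theta\ot\theta=\la X\ra$ with $X$ invertible in
the Hecke algebra.

Let $\psi$ be the coefficient of $\omega^n_n$ in a left-invariant 1-form. From
(\ref{calc}) one finds
\begin{equation}\label{psi}
\psi(\eta\lt a)=\psi(\eta)\chi(a),\qquad \chi=(z,\dots,z,zq^{-2}),\qquad
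\psi(\theta)\ne0 .
\end{equation}
For $f\in\Z$ we write $\bar f(c)=f(\zeta c)$, so that $\eta f=\bar f\eta$ for all
1-forms $\eta$.

\begin{lem}\label{const}
If $f\in\A$ and $\theta f\in\A\theta$, then $f\in\Z$.
\end{lem}

\begin{proof}
Since $\theta$ is bi-invariant, these $f$ form a sub-bicomodule of $\A$. It is a
sum of coefficient spaces of simple comodules. Let $u$ be the matrix of one of
them in a basis of weight vectors. Then $\theta\lt u=Y\theta$ for a numerical
matrix $Y$, that is $\theta u=uY\theta$. Applying the right coaction gives
$Yu=uY$, so $Y$ is scalar. By (\ref{psi}), $Y=\chi(u)$. Hence all weights of $u$
have the same $n$th coordinate. By Weyl symmetry there is only one weight, and
$u$ is a power of $c$.
\end{proof}

We have $V\ot V_2=V_3\oplus V_{21}$ and $V\ot V_{11}=V_{111}\oplus V_{21}$, with
$V_{111}=0$ for $n=2$. For $G_1\in\End V_2$ and $G_2\in\End V_{11}$ let
$\Phi_i(G_i)\in\End V_{21}$ be the corresponding diagonal block of $1\ot G_i$.
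The comodule $\End V_2$ is the sum of three distinct simple ones: the scalars, the
adjoint comodule, and a comodule $H$ with extreme weight
$2\varepsilon_1-2\varepsilon_n$.

\begin{lem}\label{linalg}
(i) If $1\ot G_i$ preserves $V_{21}$, then $G_i$ is scalar.

(ii) The map $\Phi_2$ is injective.

(iii) Suppose that $\Phi_1(G_1)$ lies in the image of $\Phi_2$. If $n\ge3$, then
$G_1$ is scalar. If $n=2$, then $G_1\in\C\oplus H$, and moreover $\Phi_1(H)=0$.
\end{lem}

\begin{proof}
(i) The space $V_{21}$ is the kernel of the product $V\ot V_2\to V_3$ in the
$q$-symmetric algebra, whose generators we call $x_i$. For $i\ne j$ the hypothesis
makes $x_iG_1(x_ix_j)$ a non-zero constant times $x_jG_1(x_i^2)$. So $x_j$ divides
$G_1(x_ix_j)$, and by symmetry so does $x_i$. Thus $x_ix_j$ is an eigenvector, and
$x_i^2$ and $x_j^2$ are eigenvectors with the same eigenvalue. In the
$q$-exterior algebra, $x_iG_2(x_ix_j)=x_jG_2(x_ix_j)=0$ shows that $x_ix_j$ is an
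eigenvector. The relation between $x_k\cdot x_ix_j$ and $x_j\cdot x_ix_k$ shows
that all eigenvalues agree.

(ii) As $R$ is a symmetric matrix, our decompositions are orthogonal for the
bilinear form in which the vectors $ijk=e_i\ot e_j\ot e_k$ are orthonormal. Let
$a_{ij}\in V_{11}$ have weight $\varepsilon_i+\varepsilon_j$. For $i\ne j$ the
weight $2\varepsilon_i+\varepsilon_j$ occurs once in $V_{21}$. In $V\ot V_{11}$
the corresponding vector is $u'_{ij}=e_i\ot a_{ij}$.

For any $k$ and any $i\ne j$ there is a $v\in V_{21}$ whose component along $e_k$
is $a_{ij}$. If $k\in\{i,j\}$, take $e_k\ot a_{ij}$. Otherwise add to it the
multiple of $e_i\ot a_{jk}$ which makes it orthogonal to $V_{111}$. Then
$(u'_{kl},(1\ot G_2)v)=(a_{kl},G_2a_{ij})$, so $\Phi_2(G_2)$ determines $G_2$.

(iii) The $G_1$ in question form a subcomodule. The form of $u'_{ij}$ shows that
an element of the image of $\Phi_2$ has no matrix entry from the weight
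$2\varepsilon_i+\varepsilon_j$ to the weight $2\varepsilon_k+\varepsilon_l$ when
$i\neq k$. In $V\ot V_2$ the corresponding vectors $u_{ij}$ of $V_{21}$ are, for
the indices 1 and 2,
\[
u_{12}=q\cdot112+121-q(1+q^2)\cdot211,\qquad
u_{21}=(1+q^2)\cdot122-q^3\cdot212-q^2\cdot221 ,
\]
and similarly for any ordered pair of indices. The element
$G=P_1(1\ot E_{12})P_1$ lies in the adjoint component, and
\[
(u_{12},(1\ot G)u_{21})=(1+q^2)(1+q^4)\ne0 .
\]
So this component is excluded. The element $G=E_{1n}\ot E_{1n}$ lies in $H$. For
$n\geq3$ it gives $(u_{12},(1\ot G)u_{n2})\ne0$, so $H$ is excluded too. For $n=2$
we have $\dim H=5$ and $\dim\End V_{21}=4$, whence $\Phi_1(H)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{metrics}]
\emph{Step 1: the cases $\sigma=\sigma_R^{\pm1}$.}
Write $g=\sum f_ag^a$, where the $g^a$ are a basis of the span of the entries of
$(\Pi_1+\Pi_2)(\xi_1\ot\xi_2)$. For $\sigma=\sigma_R$, Lemma \ref{flat} turns
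(\ref{compat}) into $\theta f_a=z^{-2}f_a\theta$. By Lemma \ref{const} this gives
item 1.

The formula $\kappa(\eta)=-\kappa(\eta_{(-1)})\eta_{(0)}\kappa(\eta_{(1)})$
defines a bijection of $\Omega^1$. It satisfies
$\kappa(a\eta b)=\kappa(b)\kappa(\eta)\kappa(a)$, $\kappa\theta=-\theta$ and
$\kappa\xi=-\tilde\xi$. Let $\rho$ reverse the factors of a tensor and apply
$\kappa$ to each. Conjugation by $\rho$ permutes the primitive idempotents
$\Pi_i$ of Theorem \ref{allsigma} and preserves their ranks. It therefore fixes
$\Pi_1$ and $\Pi_2$, which have the largest and the smallest rank. In particular
$\rho\Theta_i=\Theta_i$. Equation (\ref{compat}) is equivalent to
\begin{equation}\label{sym}
\sigma_{12}^{-1}(\theta\ot g)=\sigma_{23}(g\ot\theta),
\end{equation}
which is invariant under $(\sigma,g)\mapsto(\rho\sigma^{-1}\rho^{-1},\rho g)$.
This symmetry inverts each constant $\lambda_i$, and it gives item 2.

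From now on $\sigma=\sigma_{\lambda_1,\lambda_2}\neq\sigma_R^{\pm1}$, and
$g=g_1+g_2\neq0$ is compatible, with $g_i=\Pi_ig=\la G_i\ra$.

\medskip\noindent\emph{Step 2: decomposition of the equation.}
Put $x=g\ot\theta$ and $y=\theta\ot g$. Then (\ref{sym}) reads
\begin{equation}\label{koszul}
y+\sum_{i=1}^2(1+\bar\lambda_i)(\Pi_i)_{23}\,x
=x+\sum_{i=1}^2(1+\lambda_i^{-1})(\Pi_i)_{12}\,y .
\end{equation}
The left side lies in $\Omega^1\ot\ker\pi$ and the right side in
$\ker\pi\ot\Omega^1$. So their common value lies in both spaces.

We split $\A\ot\End(V^{\ot3})$ into blocks according to
$V^{\ot3}=V_3\oplus(V_{21}\ot\C^2)\oplus V_{111}$. On $\C^2$ the operators
$p_i=(P_i)_{12}$ and $p'_i=(P_i)_{23}$ are projectors of rank one. They satisfy
$\Tr p_ip_i'=s$ and $\Tr p_ip_j'=t$ for $i\ne j$, where
\[
s=\nu^{-2},\qquad t=1-s .
\]
Since $q$ is generic, $s\ne0,1,\frac12,\frac14$. The equations in the blocks are
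as follows.

(a) In the block $(3,3)$ one has $y=\lambda_1\bar\lambda_1x$. In the block
$(111,111)$ one has $y=\lambda_2\bar\lambda_2x$.

(b) In the blocks $(3,21)$ and $(21,3)$ the common value in (\ref{koszul}) is
zero, because $p_1$ and $p_1'$ have neither the same image nor the same kernel.
Hence $x=s(1+\lambda_1^{-1})(1+\bar\lambda_1)x$. So $x$ vanishes there unless
$\lambda_1=q^{\pm2}$. The same holds for $(111,21)$ and $(21,111)$, with
$\lambda_2$. By (\ref{shift}) and Lemma \ref{linalg}(i),
\begin{equation}\label{dich}
g_i\in\A\Theta_i\quad\hbox{or}\quad\lambda_i=q^{\pm2}\qquad(i=1,2).
\end{equation}

(c) The block $(21,21)$ is $\A\ot\End V_{21}\ot\End\C^2$. In it
$x=\sum x_i\ot p_i$ and $y=\sum y_i\ot p_i'$, and the common value has the form
$h\ot1$. With $M=\left(\begin{smallmatrix}s&t\\t&s\end{smallmatrix}\right)$ we get
\begin{equation}\label{system}
y_i+(1+\bar\lambda_i)(Mx)_i=h=x_i+(1+\lambda_i^{-1})(My)_i\qquad(i=1,2).
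\end{equation}
By (\ref{shift}), $x_i$ is a non-zero constant times $\Phi_i(G_i)$.

\medskip\noindent\emph{Step 3: $g$ lies in $\Z\Theta_1+\Z\Theta_2$.}
This claim is invariant under $\rho$, so for $n=2$ we may assume
$\lambda_1\ne q^2$. Suppose that $\lambda_1=q^{\pm2}$. We show that
\begin{equation}\label{rel}
\alpha x_1+\beta x_2=0\quad\hbox{for some }\alpha,\beta\in\Z,\ \alpha\ne0 .
\end{equation}
Put $a=1+\lambda_1$, $b=1+\lambda_2$ and $m=Mx$, so that $sa^2=\lambda_1$.
Eliminating $y$ from (\ref{system}) gives
\[
h=a(sam_1+t\bar bm_2)-\lambda_1x_1=b(tam_1+s\bar bm_2)-\lambda_2x_2 .
\]
This is a relation $\alpha x_1+\beta x_2=0$ with
$\alpha=-t(sa^2-ta\bar b+sab+sb\bar b)$. If $\lambda_2$ is not constant, the term
$b\bar b$ makes $\alpha\ne0$. If it is constant, then
\[
\alpha=-st(b-\lambda_1a)(b-\lambda_1^{-1}a),\qquad
\alpha+\beta=(a-b)\big(s(a+b)-1\big).
\]
The case $b=\lambda_1^{-1}a$ is $\sigma=\sigma_R^{\pm1}$, which is excluded. If
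$b=\lambda_1a$, then $s(a+b)=\lambda_1$ and $\beta\ne0$, so $x_2=0$. Then $g_2=0$
by Lemma \ref{linalg}(ii), and hence $y_2=0$. But
$y_2=h-bm_2=bt(\lambda_1-1)x_1$, so $x_1=0$. This proves (\ref{rel}).

Let $n\ge3$. Since $\A$ is a domain, (\ref{dich}), (\ref{rel}) and Lemma
\ref{linalg}(iii) give $g_1\in\A\Theta_1$. In particular $x_1=0$ now implies
$g_1=0$. So if $\lambda_2=q^{\pm2}$, the proof of (\ref{rel}) applies with the
indices exchanged. It shows that $\Phi_2(G_2)\in\A\ot1$, and then
$g_2\in\A\Theta_2$ by Lemma \ref{linalg}(ii). For other $\lambda_2$ this follows
from (\ref{dich}).

Let $n=2$. Then $g_2\in\A\Theta_2$ automatically. Suppose that
$g_1\notin\A\Theta_1$. Then $\lambda_1=q^{-2}$, and by Lemma \ref{linalg}(iii)
\[
g=\sum_af_a\la G^a\ra+f_1\Theta_1+f_2\Theta_2 ,
\]
where the $G^a$ are a basis of the spin 2 comodule $H$ and some $f_a$ is non-zero.
The tensors $\la G^a\ra\ot\theta$ vanish in the block $(21,21)$, and in the other
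blocks $\sigma$ acts as $\sigma_R$. So $\sigma_{12}\sigma_{23}$ sends them to
$\gamma z^{-2}\la1\ot G^a\ra$.

Take the spin 2 part of (\ref{compat}) in the left-invariant basis. The space
$\Omega^1_0\ot\Theta_i$ contains only the spins 0 and 1, so
$\sum f_a\la1\ot G^a\ra\in\Omega^1\ot\la H\ra$. Since $H$ is simple, it follows
that $\la1\ot G\ra\in\Omega^1_0\ot\la H\ra$ for all $G\in H$. Now
\[
\gamma\la1\ot G\ra=\Tr\big(GD^{\ot2}(\theta\lt T_1T_2)\ot\Xi_{12}\big).
\]
Applying $\psi$ to the first factor shows that $H$ is stable under
$G\mapsto G\,\chi(T)^{\ot2}$. The matrix $\chi(T)^{\ot 2}$ has distinct
eigenvalues on $V_2$. The zero weight vector of $H$ is a diagonal matrix, unique
up to a factor, so it has a single non-zero entry. This is impossible, because the
invariant functional $\Tr(GD^{\ot2})$ vanishes on $H$.

Thus $g=f_1\Theta_1+f_2\Theta_2$ for all $n$. The right side of (\ref{compat}) is
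then an $\A$-combination of bi-invariant tensors, and the left side is
$\sum\theta f_i\ot\Theta_i$. The bi-invariant 1-forms are the multiples of
$\theta$, so $\theta f_i\in\A\theta$. By Lemma \ref{const}, $f_i\in\Z$.

\medskip\noindent\emph{Step 4: solution.}
Now $x=\sum f_i(\Pi_i)_{12}\theta^{\ot3}$ and
$y=\sum\bar f_i(\Pi_i)_{23}\theta^{\ot3}$. The tensor $\theta^{\ot3}$ has no
off-diagonal block. It is non-zero in each diagonal block, and in $(21,21)$ its
factor in $\End\C^2$ is the identity. So (\ref{compat}) is equivalent to the
following equations in $\Z$, where $m=Mf$:
\begin{gather}
\bar f_i=\lambda_i\bar\lambda_if_i\qquad(i=1,\hbox{ and }i=2\hbox{ if }n\ge3),
\label{A}\\
\bar f_i+(1+\bar\lambda_i)m_i=h=f_i+(1+\lambda_i^{-1})\bar m_i\qquad(i=1,2).
\label{B}
\end{gather}
If (\ref{A}) applies to the index $i$, then $\lambda_i$ is constant. To see this,
compare the highest powers of $c$ in (\ref{A}) if $f_i\ne0$, and in (\ref{B}) if
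$f_i=0$.

Let $(u_1,u_2)\ne0$ be the coefficient of $c^k$ in $(f_1,f_2)$ and put
$\tau=\zeta^k$. For an index $i$ to which (\ref{A}) applies, we get
$(\tau-\lambda_i^2)u_i=0$. Equating the two sides of (\ref{B}) then gives
\begin{equation}\label{C}
(1+\lambda_i)(\tau-\lambda_i)(u_1-u_2)=0 .
\end{equation}
So if $u_i\ne0$ and $u_1\ne u_2$, then $\tau=1$ and $\lambda_i=\pm1$.

We record that one cannot have both $(Mu)_2=0$ and $u_2$ equal to the coefficient
of $c^k$ in $h$. Indeed $u$ would be proportional to $(s,-t)$, so $\tau=1$ and
$\lambda_1=\pm1$. Then (\ref{B}) for $i=1$ would give $1+(1+\lambda_1)(2s-1)=0$,
which is false since $s\neq\frac14$.

This shows that $\lambda_2$ is constant also for $n=2$. Suppose that it contains
$c^r$ with $r>0$, and take $k$ maximal. By (\ref{B}) for $i=1$, $h$ has no power
above $c^k$. In (\ref{B}) for $i=2$, the first equality at order $k+r$ gives
$(Mu)_2=0$. The second at order $k$ shows that the coefficient of $h$ is $u_2$.
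This is the excluded situation. For $r<0$ take $k$ minimal.

The equations therefore split according to the powers of $c$, and we may take
$f_i=u_ic^k$. There are three cases.

If $u_1=u_2$, then (\ref{B}) gives $\lambda_1=\lambda_2$ and $\tau=\lambda_1^2$.
This is item 5.

Let $u_1\ne u_2$, and let $u_i\ne0$ for an index to which (\ref{A}) applies. For
$n\ge3$ the system is symmetric in the two indices, so we may take $i=1$. Then
$\tau=1$ and $\lambda_1=\pm1$. Equation (\ref{B}) for $i=2$ gives
$(\lambda_2^2-1)(Mu)_2=0$. As $(Mu)_2=0$ would lead to the excluded situation,
$\lambda_2=\pm1$. The only remaining equation is
\[
u_1+(1+\lambda_1)(Mu)_1=u_2+(1+\lambda_2)(Mu)_2 .
\]
If $\lambda_1=\lambda_2$ it forces $u_1=u_2$, because $s\neq\frac14$. If
$(\lambda_1,\lambda_2)=(\pm1,\mp1)$ it says that $u$ is proportional to
$(2\mp\nu^2,2\pm\nu^2)$. This is item 3.

Finally let $n=2$ and $u=(0,1)$. By (\ref{C}), $\lambda_1=\tau$ or
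$\lambda_1=-1$. If $\lambda_1=\tau$, then (\ref{B}) gives
$\lambda_2^{\pm1}=\nu^2-2-\tau^{\pm1}$. As $\nu^2\neq2$, this forces
$\tau=q^{\pm2}$ and $\lambda_2=\tau^{-1}$, so $\sigma=\sigma_R^{\pm1}$, which is
excluded. If $\lambda_1=-1$, then (\ref{B}) is equivalent to
$\lambda_2^{\pm1}=-1-\nu^2\tau^{\pm1}$. This means $\tau+\tau^{-1}=-\nu^2$ and
$\lambda_2=\tau^2$, which is item 4.
\end{proof}

It remains to see which of these metrics are non-degenerate. We write
$[n]=(q^n-q^{-n})/\lambda$. By (\ref{trace}),
$\la R\ra=zq^{-2n-1}\Tr(D\omega\ot\omega)$, and therefore
\[
u_1\Theta_1+u_2\Theta_2=\frac{\gamma^2}{\nu}\Big((qu_1+q^{-1}u_2)
\Tr(D\omega)\ot\Tr(D\omega)+(u_1-u_2)q^{-2n-1}\Tr(D\omega\ot\omega)\Big).
\]
Since $\Tr D=q^{-n-1}[n]$, this is non-degenerate iff $u_1\ne u_2$ and
$[n+1]u_1+[n-1]u_2\ne0$. So $\Theta_2$ is non-degenerate, and $g_\pm$ is
non-degenerate iff
\begin{equation}\label{nondeg}
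2[n]\ne\pm\nu(q^n+q^{-n}).
\end{equation}
Item 1 contains the non-degenerate metric $c^k\sum_{i,j}\xi^i_j\ot\xi^i_j$
whenever $k$ exists, and item 2 contains its image under $\rho$. For the calculus
of \cite{gmmm} we obtain the following.

\begin{cor}\label{four}
Let $z=1$, and let $n\ge3$ or $q$ be real. The linear connections which are
compatible with a non-degenerate metric are:
\begin{enumerate}
\item the two flat connections defined by $\nabla dT=0$ and $\nabla d\kappa(T)=0$,
whose metrics are those with constant coefficients in the bases $dT$ and
$d\kappa(T)$ respectively;
\item the connections associated to $\sigma_{\pm1,\mp1}$, when (\ref{nondeg})
holds, whose metrics are the multiples of $g_\pm$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $\zeta=q^{-2}$, so $k=0$ in items 1--3 of Theorem \ref{metrics}. Item 4
cannot occur for real $q$, since then $\tau>0$.
\end{proof}

If $\zeta=1$, then $c$ commutes with the forms and $dc=0$. The calculus then
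descends to $SL_q(n)$, and gives the calculi studied in \cite{hs}.

\begin{cor}\label{sl}
For these calculi on $SL_q(n)$, the linear connections are the $\nabla^\sigma$
with constant $\lambda_1,\lambda_2$. A non-degenerate metric which is compatible
with one of them is a multiple of $g_+$ or $g_-$.

A central non-degenerate metric with a compatible torsion-free bimodule
connection, that is a quantum Levi-Civita connection in the sense of \cite{bm2},
exists iff $n=2$ and $q^2+q^{-2}=-4$.
\end{cor}

\begin{proof}
By Proposition \ref{adfin} and the first part of the proof of Theorem \ref{rigid},
bimodule homomorphisms between tensor powers have constant matrices in
left-invariant bases. They therefore lift to $GL_q(n)$, which gives the first
claim. The algebra is graded modulo $n$, and (\ref{compat}) respects the grading.
A homogeneous tensor has a unique lift to $GL_q(n)$ of each degree in its class,
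so compatible metrics lift too. In Theorem \ref{metrics}, items 1 and 2 would need
$z^2=1$, contrary to $z^n=q^2$. Item 4 needs $\tau=1$, so that $\nu^2=-2$ and
$\Theta_2$ is a multiple of $g_-$.

A central $g\neq0$ defines a bimodule homomorphism $\A\to\Omega^1\ot\Omega^1$. By
Proposition \ref{simple} there is one only for $n=2$, and then $g$ is a multiple
of $\Theta_2$. In \cite{bm2} the map $\sigma$ need not be invertible, but vanishing
torsion still gives $\pi\sigma=-\pi$. Since $g$ is central and $\theta$ generates
$\Omega^1$, equation (\ref{compat}) gives
$\eta\ot g=\sigma_{12}\sigma_{23}(g\ot\eta)$ for all $\eta$. If $\lambda_i$ were
zero, $(\Pi_i)_{12}$ would kill every $\eta\ot g$, and non-degeneracy would give
$\Pi_i=0$. So $\sigma$ is a generalized permutation. Finally $g_\pm$ is a multiple
of $\Theta_2$ iff $\nu^2=\pm2$. The value $\nu^2=2$ is not generic, and
$\nu^2=-2$ is the stated condition.
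\end{proof}

For real $q$ and $n=2$ the last statement confirms the absence noted in
\cite{bm1}. There is no conflict with \cite{hs,bhm,aw}, where compatibility has a
different meaning.

\section{Conclusion}

For generic $q$ the linear connections on the standard $n^2$-dimensional calculi
of $GL_q(n)$ are now all known. They are labelled by two non-zero numbers and two
integers, and on $SL_q(n)$ only the two numbers remain. The uniqueness of the
connection with a given $\sigma$, found in \cite{gmmm} for one calculus, holds for
all of these calculi and all $q^2\ne1$, apart from the exceptions listed in
Theorem \ref{roots}. For generic $q$ and the larger standard calculi, its failure
is measured by a tensor product multiplicity.

Compatibility with a metric is very restrictive. A regular commutative limit
requires $\lambda_i\to1$ \cite[Sec.~5]{gmmm}, and among the connections of
Corollary \ref{four} only the two flat ones have this property. So for that
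calculus the Levi-Civita connection of a bi-invariant metric on $GL(n)$ has no
compatible deformation. The metrics $g_\pm$ do have compatible torsion-free
connections, also on $SL_q(n)$, but these connections have no commutative limit.

We have not classified the generalized permutations or the metrics at roots of
unity, where Section 5 shows that there are more of the former. Nor have we solved
the compatibility equation for calculi of dimension greater than $n^2$.

\end{document}
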